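\documentclass[12pt,oneside]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Pb}{\mathsf P}
\newcommand{\T}{\mathbf T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wH}{\hat H}
\newcommand{\cH}{\check H}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The exact modulus of continuity of the local time of a real harmonizable multifractional stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray's theorem on Brownian local time is extended to the real harmonizable multifractional $\alpha$-stable process, for every $\alpha\in(0,2)$ and every smooth Hurst function. The largest spatial increment of the local time is determined almost surely, up to a factor $1+o(1)$. For a constant Hurst parameter $H$ the exact modulus is
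$h^{(1-H)/(2H)}(\log\frac1h)^{1/2}(\log\log\frac1h)^{(2-\alpha)/(4\alpha H)}$,
with differences of higher order when $H\le 1/3$.
\end{abstract}
\maketitle

\section*{Introduction}

Harmonizable fractional stable motion is one of the two standard heavy-tailed counterparts of fractional Brownian motion \cite{ST}. To let its roughness change with time, Dozzi and Shevchenko \cite{DS} replaced the Hurst parameter by a function $H(t)$. The result is the \emph{real harmonizable multifractional stable process} (rhmsp). For $1<\alpha<2$ they proved that it has a jointly continuous local time, which is H\"older continuous in space of every order below
$$
\gamma=\frac{1-\cH}{2\cH},\qquad \cH=\max H .
$$
Their method is the local non-determinism of Berman \cite{Berman} and Nolan \cite{Nolan}; see \cite{GH} for the Gaussian theory and \cite{Xiao,AX,ASX} for harmonizable stable fields. In the space variable this method gives upper estimates, and it does not say how regular the local time actually is. For the paths of harmonizable fractional stable motion themselves, an optimal modulus is known \cite{AX2}.

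For Brownian motion the answer is the theorem of McKean \cite{McKean} and Ray \cite{Ray}: the exact modulus of the local time $L$ in space is $(8h\log(1/h)\sup_xL(x))^{1/2}$. It was extended to L\'evy processes by Barlow \cite{Barlow} and to symmetric Markov processes by Marcus and Rosen \cite{MR}; see \cite{FR} for recent work. These results depend on the Markov property. For fractional Brownian motion there are limit theorems in law at a fixed level \cite{HNX,JNNP}, but we know of no published exact spatial modulus even in that case.

In this paper we prove Ray's theorem for the rhmsp with any $\alpha\in(0,2)$ and any smooth Hurst function. Suppose for simplicity that $\cH>1/3$, so that $\gamma<1$. Theorem~\ref{main} states that almost surely
$$
\sup_x|L(x+h)-L(x)|\sim\Big(2\log\frac1h\;\sup_x\int v_h(H(t))\,L(dt,x)\Big)^{1/2},\qquad h\to0+,
$$
where $v_h$ is given explicitly by the amplitudes and frequencies of the LePage series. In particular the exponent of \cite{DS} is optimal. For constant $H$ the ratio $v_h/h^{2\gamma}$ has no limit. It is asymptotically a stationary process in $\log h$, and its large values add a third factor to the modulus (Theorem~\ref{const}):
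$$
\limsup_{h\to0+}\frac{\sup_{|x-y|\le h}|L(x)-L(y)|}
{h^{\frac{1-H}{2H}}\,(\log\frac1h)^{1/2}\,(\log\log\frac1h)^{\frac{2-\alpha}{4\alpha H}}}
=c_{\alpha,H}\,\sup_xL(x)^{1/2},
$$
with a non-random $c_{\alpha,H}\in(0,\infty)$. For $\cH\le1/3$ we obtain the same results for derivatives and higher differences of $L$.

The variance $v_h$ is random because harmonizable stable processes are not ergodic \cite{CHW}. Random limits of their time averages were studied in \cite{BP,HS}. The products of Bessel functions that we use appear in \cite{HS} as limits of empirical characteristic functions.

The Markov property is replaced by the following device. We cut the time interval into blocks of length $h^\eps$ and show that, up to a negligible error, the process contains an independent Gaussian vertical shift on each block. The shifts are small, but much larger than $h$. Given everything else, an increment of the local time is then a sum of small independent terms. Its variance is a spatial average of squared increments, which can be computed from four-point characteristic functions.

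Section 1 fixes the representation and the notation. Section 2 contains preliminary estimates of the local time. The random variance is studied in Section 3, and the main theorems are proved in Section 4. The appendix contains a lemma on maxima.

\section{Pre-requisites}

\subsection{Stable series}

Fix $\alpha\in(0,2)$ and an interval $\T=[T_0,T]\subset(0,\infty)$. The Hurst function $H\colon\R\to(0,1)$ is of class $C^\infty$. Only its values on $\T$ matter, so we take it constant outside a compact set. Put $\wH=\min_\T H$ and $\cH=\max_\T H$.

Let $J_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{ix\cos\theta}d\theta$. Then $|J_0(x)|<1$ for $x\ne0$, $|J_0'(x)|\le|x|/2$, and $1-J_0(x)\sim x^2/4$ at zero. Let $(a_k,\xi_k)$ be the points of a Poisson process on $(0,\infty)^2$ with intensity
$$
\mathsf n(da,d\xi)=c_\alpha\frac{da}{a^{1+\alpha}}\frac{d\xi}{\xi},\qquad
c_\alpha^{-1}=\int_0^\infty\frac{1-J_0(a)}{a^{1+\alpha}}\,da,
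$$
and let $\theta_k$ be independent uniform phases. If $|F|\le1$ and $1-F$ is integrable, then
\begin{equation}\label{prod}
\E\prod_kF(a_k,\xi_k)=\exp\Big\{-\int(1-F)\,d\mathsf n\Big\}.
\end{equation}
For a complex function $f$ with $\norm f_\alpha^\alpha=\int_0^\infty|f(\xi)|^\alpha d\xi/\xi<\infty$, the LePage series $W(f)=\sum_ka_k\re(e^{i\theta_k}f(\xi_k))$ converges almost surely, and
\begin{equation}\label{cf}
\E[e^{iW(f)}\mid a,\xi]=\prod_kJ_0(a_k|f(\xi_k)|),\qquad \E e^{iW(f)}=e^{-\norm f_\alpha^\alpha}.
\end{equation}
The rhmsp is
$$
X(t)=W(f_t),\qquad f_t(\xi)=(e^{it\xi}-1)\xi^{-H(t)} .
$$
By \eqref{cf}, this is the process of \cite{DS} up to a constant factor. Write $k_{u,H}(\xi)=(e^{iu\xi}-1)\xi^{-H}$. Then $\norm{k_{u,H}}_\alpha=|u|^H\norm{k_{1,H}}_\alpha$, and the mean value theorem in $H$ gives
\begin{equation}\label{freeze}
\norm{f_{s+u}-f_s-e^{is\xi}k_{u,H(s)}}_\alpha\le C|u|,\qquad s,s+u\in\T .
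\end{equation}

As in \cite{KM}, we also use the conditionally Gaussian form of the series. We may assume that $a_ke^{i\theta_k}=b_kg_k$, where $(b_k,\xi_k)$ is a Poisson process whose intensity is a constant multiple of $\mathsf n$, and the real and imaginary parts of the marks $g_k$ are independent standard Gaussian variables. The variable
$$
K_0=\sum_k(a_k^2+b_k^2)(1+|\log\xi_k|)^{-4/\alpha}
$$
is positive $\alpha/2$-stable. Given $(b,\xi)$, the process $X$ is Gaussian, and the variance of $X(t)-X(s)$ is at most $CK_0|t-s|^{\wH}$ on $\T$. Hence $X$ has a continuous version, and $\sup_\T|X|$ has a finite moment of some positive order.

\subsection{Local times}

For a Borel set $E\subset\T$, let $L(E,\cdot)$ be the density of the occupation measure of $X$ on $E$. The Fourier transform of this measure is $\hat\mu_E(\la)=\int_Ee^{i\la X(t)}dt$. We abbreviate $L(t,x)=L([T_0,t],x)$ and $L(x)=L(T,x)$. For a bounded, compactly supported function $\chi$ with $\chi(-\la)=\overline{\chi(\la)}$, put
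$$
L_\chi(E,x)=\frac1{2\pi}\int\chi(\la)e^{-i\la x}\hat\mu_E(\la)\,d\la .
$$

Set $\gamma=(1-\cH)/(2\cH)$ and $\beta=(1-\cH)/2$, and note that $1/\cH=2\gamma+1$. Fix integers $p,q$ with
$$
0\le p<\gamma<p+q .
$$
With $\Delta_hF(x)=F(x+h)-F(x)$, the object of the paper is
$$
D_h(x)=h^p\Delta_h^qL^{(p)}(x).
$$
If $\cH>1/3$ one can take $p=0$, $q=1$, and then $D_h(x)=L(x+h)-L(x)$. The Fourier multiplier of $D_h$ is $m(h\la)$, where
$$
m(\la)=(-i\la)^p(e^{-i\la}-1)^q,\qquad |m(\la)|\le C\bar m(\la),\qquad \bar m(\la)=|\la|^p\wedge|\la|^{p+q}.
$$

The letters $C,c$ stand for positive constants, whose values vary. The norm of $L^n(\Omega)$ is written $\norm\cdot_{(n)}$. An event depending on $h$ is called \emph{likely} if its complement has probability $O(h^c)$ for some $c>0$, as $h\to0+$. We write $F\prec G$ if $\{|F|\le h^{-\delta}G\}$ is likely for every $\delta>0$. For instance, $K\prec1$ whenever $K$ has a finite moment of positive order.

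\section{First estimates of the local time}

\subsection{Local non-determinism}

The next lemma is a form of the local non-determinism studied in \cite{Nolan,DS,Xiao,AX}. We give a proof that covers all $\alpha$. It uses Nazarov's inequality \cite{Nazarov}: if $P(\xi)=\sum_{l=0}^nc_le^{it_l\xi}$ with real $t_l$, and $E$ is a measurable subset of an interval $I$, then $\sup_I|P|\le(C|I|/|E|)^n\sup_E|P|$, with an absolute constant $C$.

\begin{lemma}\label{lnd}
For each $n$ there are $c_n,\ell_n>0$ with the following property. Let $t_0<\dots<t_n$ belong to $\T$, with $t_n-t_0\le\ell_n$, and put $\delta_l=t_l-t_{l-1}$. Then for all real $v_1,\dots,v_n$
$$
0<\E\exp\Big\{i\sum_{l=1}^nv_l\big(X(t_l)-X(t_{l-1})\big)\Big\}\le\exp\Big\{-c_n\sum_{l=1}^n|v_l|^\alpha\delta_l^{\alpha\cH}\Big\}.
$$
\end{lemma}

\begin{proof}
First let $H$ be constant. Put $P(\xi)=\sum v_l(e^{it_l\xi}-e^{it_{l-1}\xi})$ and $N=\norm{P\xi^{-H}}_\alpha$. By Chebyshev's inequality, $|P|\le CNR^H$ on at least half of $[R,2R]$, for every $R>0$. Nazarov's inequality gives $|P(\xi)|\le C_nN|\xi|^H$ for all real $\xi$. Now $P(\xi)/(i\xi)$ is the Fourier transform of $\sum v_l\ind_{(t_{l-1},t_l]}$. Take $\phi\in C_c^\infty(0,1)$ with integral $1$ and rescale it to $(t_{l-1},t_l)$. Parseval's identity gives
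$$
|v_l|\le C_nN\int|\xi|^{H-1}|\hat\phi(\delta_l\xi)|\,d\xi\le C_nN\delta_l^{-H},
$$
uniformly in $H\in[\wH,\cH]$.

In general put $H_l=H(t_{l-1})$ and $w=\max_l|v_l|\delta_l^{H_l}$. By scaling,
$$
\norm{k_{\delta_l,H_l}-\delta_l^{H_l-H_1}k_{\delta_l,H_1}}_\alpha\le C|H_l-H_1|\,\delta_l^{H_l}.
$$
Together with \eqref{freeze}, this shows that $\sum v_l(f_{t_l}-f_{t_{l-1}})$ is within $C_n\ell_n^{1-\cH}w$ of the corresponding function for the constant parameter $H_1$ and the coefficients $v_l\delta_l^{H_l-H_1}$. By the first part, the latter has norm at least $w/C_n$. Choose $\ell_n$ small and use \eqref{cf}.
\end{proof}

\subsection{Dyadic decomposition}

The following is Berman's moment computation, carried out on one band of frequencies.

\begin{lemma}\label{band}
Let $E\subset\T$ be a Borel set. Then $\E|\hat\mu_E(\la)|^4\le C|\la|^{-2/\cH}$. If $R\ge1$ and $|\chi(\la)|\le\ind_{R\le|\la|\le2R}$, then for all $n\ge1$ and $\delta>0$
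$$
\Big\|\sup_x|L_\chi(E,x)|\Big\|_{(n)}\le C_{n,\delta}\,R^{-\gamma+\delta}|E|^\beta .
$$
\end{lemma}

\begin{proof}
We may take $n$ even and larger than $1/\delta$. After cutting $E$ into boundedly many pieces, we may assume that Lemma~\ref{lnd} applies to points of $E$.

In the fourth moment, the first and the last of the three increments have coefficient $\pm\la$, whatever the order of the four times. Each of them contributes a factor $C|\la|^{-1/\cH}$.

For the real function $F=L_\chi(E,\cdot)$ we have
$$
\int F^ndx=(2\pi)^{1-n}\int_{\la_1+\dots+\la_n=0}\prod_l\chi(\la_l)\hat\mu_E(\la_l)\,d\la_2\cdots d\la_n .
$$
Take expectations, order the times $t_1<\dots<t_n$, and pass to the variables $v_l=\la_l+\dots+\la_n$, where $v_1=0$. Each pair $(v_{2l-1},v_{2l})$ contains a member of modulus at least $R/2$. Select one such member in each pair; there are at most $2^{n/2}$ possible selections. Apply Lemma~\ref{lnd} and integrate in $(v_l,t_l)$ for $l=n,\dots,2$. A selected index contributes at most
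$C\int_{|v|\ge R/2}|v|^{-1/\cH}dv=CR^{-2\gamma}$.
Any other index contributes at most $C\sup_s\int_E|t-s|^{-\cH}dt\le C|E|^{2\beta}$. The last integration, in $t_1$, gives $|E|\le C|E|^{2\beta}$. Thus $\E\int F^ndx\le C(R^{-\gamma}|E|^\beta)^n$. Nikolskii's inequality $\sup|F|^n\le C_nR\int F^ndx$ completes the proof.
\end{proof}

\begin{proposition}\label{exist}
The local time $L(t,x)$ exists and is jointly continuous. For $\gamma'<\gamma$, the variable $\sup_t\norm{L(t,\cdot)}_{C^{\gamma'}(\R)}$ has all moments. If $E$ is a finite union of intervals, then $\norm{\sup_xL(E,x)}_{(n)}\le C_n|E|^\beta$. Finally, there is $c>0$ such that for every $\delta>0$, with an almost surely finite $K$,
\begin{equation}\label{Dcont}
\sup_x|D_h(x)-D_{h'}(x)|\le Kh^{\gamma-\delta}(1-h'/h)^c,\qquad h/2\le h'\le h\le1 .
\end{equation}
\end{proposition}

\begin{proof}
For $R=1,2,4,\dots$ let $F_R(t,\cdot)=L_\chi([T_0,t],\cdot)$ with $\chi=\ind_{R\le|\la|<2R}$. We add to $F_1$ the frequencies $|\la|<1$, whose contribution on a set $E$ is at most $|E|$. Lemma~\ref{band} and Kolmogorov's criterion in $t$ give $\norm{\sup_{t,x}|F_R|}_{(n)}\le CR^{-\gamma+\delta}$. So $\sum_RF_R$ converges uniformly, and its sum is the occupation density. By Bernstein's inequality, each derivative in $x$ costs a factor at most $2R$. This proves the H\"older estimate. The bound for $L(E,x)$ follows by summing Lemma~\ref{band} over $R$.

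Bernstein's inequality also bounds $h^p\Delta_h^q\partial_x^pF_R$ by $C\bar m(hR)\sup|F_R|$, and its derivative with respect to $\log h$ by $C(1+hR)\bar m(hR)\sup|F_R|$. Hence the left side of \eqref{Dcont} is at most
$$
K\sum_R\bar m(hR)\big((1+hR)(1-h'/h)\big)^cR^{-\gamma+\delta}
$$
for any $c\in(0,1]$. Take $c<\gamma-p$ and $\delta$ small.
\end{proof}

\section{The random variance}

For a number $H\in[\wH,\cH]$ define
$$
\Pi_H(\la,u)=\prod_kJ_0\big(\la a_k|k_{u,H}(\xi_k)|\big),\qquad S_H(\la)=\int_\R\Pi_H(\la,u)\,du .
$$
These depend on the amplitudes and frequencies only. We have $\int_0^\infty(1-|J_0(a)|^n)a^{-1-\alpha}da\ge cn^{\alpha/2}$. So \eqref{prod} and Minkowski's inequality give, for $n\ge1$,
\begin{equation}\label{Smom}
\begin{gathered}
\norm{\Pi_H(\la,u)}_{(n)}\le\exp\{-cn^{\alpha/2-1}|\la|^\alpha|u|^{\alpha H}\},\\
\norm{S_H(\la)}_{(n)}\le Cn^\kappa|\la|^{-1/H},\qquad\kappa=\frac{2-\alpha}{2\alpha H}.
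\end{gathered}
\end{equation}
By \eqref{cf}, $\Pi_H(\la,t-s)$ is the conditional expectation of $e^{i\la W(k_{t,H})}e^{-i\la W(k_{s,H})}$ given $(a,\xi)$. It is therefore positive definite, and $S_H(\la)\ge0$. Put
\begin{equation}\label{defv}
\begin{gathered}
v_h(H)=\frac1{2\pi}\int_{|\la|\ge1}|m(h\la)|^2S_H(\la)\,d\la,\\
\sigma_h(x)^2=\int_\T v_h(H(t))\,L(dt,x),\qquad\sigma_h^*=\sup_x\sigma_h(x).
\end{gathered}
\end{equation}

\subsection{Pathwise estimates}

\begin{lemma}\label{path}
For every $\delta>0$ there is a random variable $K$, with a finite moment of some positive order, such that
$$
S_H(\la)+|\partial_HS_H(\la)|\le K|\la|^{-1/\cH+\delta},\qquad|\la|\ge1,\quad H\in[\wH,\cH].
$$
\end{lemma}

\begin{proof}
The number of points in the box $(2^{-l-1},2^{-l}]\times(2^i,2^{i+1}]$ is Poisson with mean $c2^{\alpha l}$. It is smaller than half of its mean with probability at most $\exp(-c'2^{\alpha l})$. So there is a random $l_0$, with $2^{l_0}$ having all moments, such that this happens for no box with $l\ge l_0$ and $|i|\le l^2$.

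Put $y=|\la||u|^H$ and $x_k=|\la|a_k|k_{u,H}(\xi_k)|$. Suppose that $y\ge C_\delta2^{l_0}|\la|^\delta$, with $C_\delta$ large. Then $|\log|u||=O(\log y)$. Choose $i$ and $l$ so that
$$
[2^i,2^{i+1}]\subset\Big[\frac1{2|u|},\frac2{|u|}\Big],\qquad\frac1{8y}<2^{-l}\le\frac1{4y}.
$$
Then $l\ge l_0$ and $|i|\le l^2$, and every point of this box has $x_k\in[1/100,1]$. Hence $\prod|J_0(x_k)|\le Ce^{-cy^\alpha}$, and this remains true if any one factor is omitted. For smaller $y$ we bound these products by $1$. For all $y$,
$$
\sum_k|\partial_HJ_0(x_k)|\le\sum_kx_k^2|\log\xi_k|\le CK_0\,y^2(1+|\log|u||)^{1+4/\alpha}.
$$
Integrate in $u$, with $y$ as the new variable. This gives the bound $K|\la|^{-1/H+C\delta}$, where $K$ is a constant times $1+K_0$ times a power of $2^{l_0}$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

For $h/2\le h'\le h\le1$ and $c\in(0,1]$, the functions $|m(h\la)|^2$ and $|m(h'\la)|^2$ differ by at most $C\bar m(h\la)^2((1+|h\la|)(1-h'/h))^c$. So Lemma~\ref{path} gives, for a small $c>0$, every $\delta>0$, and uniformly in $H$,
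\begin{equation}\label{vbound}
\begin{gathered}
v_h(H)+|\partial_Hv_h(H)|\le Kh^{2\gamma-\delta},\\
|v_h(H)-v_{h'}(H)|\le Kh^{2\gamma-\delta}(1-h'/h)^c .
\end{gathered}
\end{equation}

\subsection{Fluctuations across scales}

In this subsection $\Pi$, $S$ and $\kappa$ are taken at the value $\cH$. Define
\begin{equation}\label{defV}
V(h)=\frac{h^{-2\gamma}}{2\pi}\int_\R|m(h\la)|^2S(\la)\,d\la .
\end{equation}
By \eqref{Smom} and $p+q>\gamma$, the integral $\int_{-1}^1|\la|^{2(p+q)}S(\la)d\la$ is almost surely finite. Hence
\begin{equation}\label{vV}
v_h(\cH)=h^{2\gamma}V(h)+O(h^{2(p+q)}).
\end{equation}

Let $\tau_s$ be the map that multiplies all frequencies $\xi_k$ by $e^{-s/\cH}$. It preserves the law of the Poisson process. For $s\ne0$ it is a Bernoulli shift, and so is ergodic. A change of variable gives, for $h=e^{-s}$,
\begin{equation}\label{scal}
S(\la)=h^{1/\cH}S(h\la)\circ\tau_s,\qquad V(h)=V(1)\circ\tau_s .
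\end{equation}

\begin{proposition}\label{lil}
The process $V(e^{-s})$, $s\in\R$, is stationary and ergodic. There is a constant $c_*\in(0,\infty)$ such that almost surely
$$
\limsup_{h\to0+}\frac{V(h)}{(\log\log\frac1h)^\kappa}=c_* .
$$
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{scal}. The upper limit is invariant under $\tau_1$, so it is a constant in $[0,\infty]$.

By \eqref{Smom}, the variable $\sup_{1/e\le h\le1}V(h)\le C\int\bar m^2S\,d\la$ has $n$th norm at most $Cn^\kappa$. It thus exceeds $e^2Cn^\kappa$ with probability at most $e^{-2n}$. Compose with $\tau_i$, take $n=\lceil\log i\rceil$, and apply the Borel--Cantelli lemma. This shows that $c_*<\infty$.

For the lower bound put $B=\int_1^2S(\la)d\la$, so that $V(1)\ge cB$. The moment $\E B^n$ is the integral of $\E\prod_{l=1}^n\Pi(\la_l,u_l)$ over $[1,2]^n\times\R^n$. Although the products have no fixed sign, their expectation is positive by \eqref{prod}. We have $1-\prod J_0(x_l)\le2\wedge\sum x_l^2/4$. So this expectation is at least $\exp(-Cn^{\alpha/2}r^{\alpha\cH})$ when all $|u_l|\le r$. The choice $r=n^\kappa$ gives $\norm B_{(n)}\ge cn^\kappa$. By \eqref{Smom} and the Paley--Zygmund inequality for $B^n$,
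\begin{equation}\label{PZ}
\Pb(B\ge cn^\kappa)\ge e^{-Cn},\qquad n\ge1 .
\end{equation}

Define $B_r$ like $B$, but keep only the factors with $\xi_k\in[1/r,r]$ and integrate only over $|u|\le r^\delta$. If $\Pi'$ is the product of the omitted factors, then for $\la\in[1,2]$
$$
\E|1-\Pi'|=1-\E\Pi'\le C\big(r^{-\alpha\cH}+|u|^\alpha r^{-\alpha(1-\cH)}\big).
$$
With \eqref{Smom} and a small fixed $\delta$, this gives $\E|B-B_r|\le Cr^{-c}$. Put $s_i=2\cH i^2$. The variables $B_{e^i}\circ\tau_{s_i}$ depend on disjoint sets of frequencies, so they are independent. Their differences from $B\circ\tau_{s_i}$ have summable first moments. Use \eqref{PZ} with $n=\lfloor C^{-1}\log i\rfloor$ and the second Borel--Cantelli lemma. Almost surely $B\circ\tau_{s_i}\ge c(\log i)^\kappa$ infinitely often, so $c_*>0$.
\end{proof}

\begin{lemma}\label{lower}
Almost surely $v_h(\cH)=h^{2\gamma+o(1)}$ and $\sigma_h^*=h^{\gamma+o(1)}$ as $h\to0+$.
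\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{vbound}. Fix $\delta\in(0,1)$ and apply the ergodic theorem to $B\circ\tau_i$. For all small $h$ there is an integer $i$ with $h^{-1+\delta}\le e^i\le h^{-1}$ and $B\circ\tau_i\ge\E B/2>0$. By \eqref{scal},
$$
v_h(\cH)\ge c(he^i)^{2(p+q)}\int_{e^i}^{2e^i}S(\la)\,d\la=c(he^i)^{2(p+q)}e^{-2\gamma i}B\circ\tau_i\ge h^{2\gamma+C\delta}.
$$
By \eqref{vbound}, half of this bound holds for $v_h(H(t))$ on a time interval of length $h^{C'\delta}$. It remains to note that $\int\sigma_h(x)^2dx=\int_\T v_h(H(t))dt$, and that $\sigma_h$ vanishes outside the bounded set $X(\T)$.
\end{proof}

\subsection{Squared increments of the local time}

From now on $\eps>0$ is a small parameter and $h$ is small depending on $\eps$. The constant $C$ in an expression $C\eps$ never depends on $\eps$. Put
$$
\Lambda=\{h^{-1+\eps}\le|\la|\le h^{-1-\eps}\},\qquad\psi(\la)=m(h\la)\ind_\Lambda(\la),
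$$
$$
\tilde D(E,x)=L_\psi(E,x),\qquad\tilde v(H)=\frac1{2\pi}\int|\psi(\la)|^2S_H(\la)\,d\la .
$$
The supremum and the total variation of $\psi$ are at most $h^{-C\eps}$.

\begin{proposition}\label{qv}
There is $c_0>0$ such that the following holds for all sufficiently small $\eps$. If $I\subset\T$ is an interval of length at most $\ell_3$ and $|\omega|\le h^{-c_0}$, then
$$
\Big\|\int\tilde D(I,y)^2e^{i\omega y}dy-\int_I\tilde v(H(s))e^{i\omega X(s)}ds\Big\|_{(2)}\le Ch^{2\gamma+c_0}.
$$
\end{proposition}

\begin{proof}
We assume that $|\omega|\le h^{-\wH/4}$ and prove the bound $h^{2\gamma+c-C\eps}$, with $c$ independent of $\eps$. This is enough.

\emph{Step 1. Decomposition.} By Parseval's identity the first integral equals
\begin{equation}\label{pars}
\frac1{2\pi}\int\psi(\la)\overline{\psi(\la-\omega)}\int_I\int_Ie^{i\omega X(s)}e^{i\la(X(t)-X(s))}\,dt\,ds\,d\la .
\end{equation}
Let $\rho=h^{(1-2\eps)/\cH}$. Then $\rho\le h^{2\gamma+1-C\eps}\le h$, and $|\la|\rho^{\cH}\ge h^{-\eps}$ on $\Lambda$. With $s,t$ ranging over $I$, define
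\begin{align*}
\mathcal F(\la)&=\iint_{|t-s|>\rho}e^{i\omega X(s)}e^{i\la(X(t)-X(s))}dt\,ds,\\
\mathcal N(\la)&=\iint_{|t-s|\le\rho}e^{i\omega X(s)}\big[e^{i\la(X(t)-X(s))}-\Pi_{H(s)}(\la,t-s)\big]dt\,ds .
\end{align*}
The inner double integral in \eqref{pars} equals
$$
\mathcal F(\la)+\mathcal N(\la)+\int_IS_{H(s)}(\la)e^{i\omega X(s)}ds
$$
up to an error $O(\rho^2)$ in $L^2(\Omega)$. Indeed, the points $s$ within $\rho$ of the ends of $I$ contribute $O(\rho^2)$, and the range $|u|>\rho$ in $S_H$ is exponentially small by \eqref{Smom}. This error contributes at most $h^{2\gamma+1-C\eps}$ to \eqref{pars}.

In the term with $S$ we replace $\psi(\la-\omega)$ by $\psi(\la)$, which gives the second integral in the statement. By \eqref{Smom} and the bound on the variation of $\psi$, this costs at most $|\omega|h^{2\gamma+1-C\eps}$. It remains to estimate the contributions of $\mathcal F$ and $\mathcal N$.

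\emph{Step 2. Distant times.} For $\la,\la'\in\Lambda$, the expectation $\E\mathcal F(\la)\overline{\mathcal F(\la')}$ is an integral of
$$
\E\exp\big\{i\la(X(t)-X(s))-i\la'(X(t')-X(s'))+i\omega(X(s)-X(s'))\big\}.
$$
Order the four times and apply Lemma~\ref{lnd}. If the segments with ends $s,t$ and $s',t'$ are disjoint, one increment has length more than $\rho$ and a coefficient of modulus at least $|\la|/2$. The expectation is then at most $\exp(-ch^{-\alpha\eps})$. Otherwise the two outer increments have coefficients of modulus at least $h^{-1+\eps}/2$, and the middle one has a coefficient of modulus at least $\big||\la|-|\la'|\big|-|\omega|$. The integral over these configurations is at most
$$
Ch^{2(1-\eps)/\cH}\Big(1\wedge\big(\big||\la|-|\la'|\big|-|\omega|\big)_+^{-1/\cH}\Big).
$$
Since $1/\cH>1$, integration over $\Lambda^2$ shows that the contribution of $\mathcal F$ to \eqref{pars} has second moment at most $(1+|\omega|)h^{4\gamma+1-C\eps}$.

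\emph{Step 3. Close times.} We claim that
\begin{equation}\label{near}
\E|\mathcal N(\la)|^2\le C\rho^{2+c},\qquad\la\in\Lambda .
\end{equation}
By Minkowski's inequality this will finish the proof. Write the left side as an integral over $s,s',u=t-s,u'=t'-s'$. The region $|s-s'|<\rho^{1/2}$ contributes $O(\rho^{5/2})$. So let $|s-s'|\ge\rho^{1/2}$, and put
$$
A=\la k_{u,H(s)},\qquad A'=\la k_{u',H(s')},\qquad G=\omega(f_s-f_{s'}).
$$
Give each Poisson point two more independent uniform angles $\vartheta,\vartheta'$, and let $\norm\cdot_\alpha^\alpha$ include averaging over them. Then $\Pi_{H(s)}(\la,u)$ is the average of $e^{iW(e^{i\vartheta}A)}$ over the new angles, and similarly for $A'$. By \eqref{cf} and \eqref{freeze}, the integrand is a sum of four terms
$$
\pm\exp\big\{-\norm{G+zA-z'A'+r}_\alpha^\alpha\big\},\qquad z\in\{e^{is\xi},e^{i\vartheta}\},\quad z'\in\{e^{is'\xi},e^{i\vartheta'}\}.
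$$
There are two terms of each sign, and the remainders satisfy $\norm r_\alpha\le C|\la|\rho\le\rho^c$. Let
$$
Q=\norm G_\alpha^\alpha+\norm{A+e^{i\vartheta}A'}_\alpha^\alpha .
$$
By subharmonicity, $Q\ge\norm A_\alpha^\alpha\vee\norm{A'}_\alpha^\alpha$. We show that each of the four exponents equals $Q+O(\rho^c(1+Q))$. Each exponential is then $e^{-Q}+O(\rho^c)$, the main terms cancel, and \eqref{near} follows.

All functions involved have norm $O((1+Q)^{1/\alpha})$. We may therefore change them by $O(\rho^c(1+Q)^{1/\alpha})$ in norm, at the price of reducing $c$. In particular we may drop $r$. With $\xi_0=\rho^{-3/4}$ we have
$$
\norm{G\ind_{\xi>\xi_0}}_\alpha\le C|\omega|\xi_0^{-\wH}\le C\rho^{\wH/2},\qquad
\norm{A\ind_{\xi\le\xi_0}}_\alpha\le C\rho^{(1-\cH)/4}\norm A_\alpha,
$$
and the same bound holds for $A'$. So we only need to compare $\norm{(zA-z'A')\ind_{\xi>\xi_0}}_\alpha^\alpha$ with $\norm{(A+e^{i\vartheta}A')\ind_{\xi>\xi_0}}_\alpha^\alpha$. They are equal unless $z=e^{is\xi}$ and $z'=e^{is'\xi}$.

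In that case cut $(\xi_0,\infty)$ into intervals of length $2\pi/|s-s'|\le2\pi\rho^{-1/2}$. On each of them the oscillation of $\xi^{-1/\alpha}A(\xi)$ is at most
$$
C\rho^{1/4}|\la|(1\wedge|u|\xi)\,\xi^{-H(s)-1/\alpha}.
$$
The norm of this function in $L^\alpha(d\xi)$ is at most $C\rho^{1/4}\norm A_\alpha$. We may thus replace $\xi^{-1/\alpha}A$, and likewise $\xi^{-1/\alpha}A'$, by functions that are constant on each interval. After this replacement the two quantities coincide, because each interval is a full period of $z/z'$.
\end{proof}

\section{The exact modulus of continuity}

\subsection{Independent vertical shifts}

Put $\gamma_1=(\gamma\wedge1)/2$ and
$$
\ell=h^\eps,\qquad\eta=\ell^\nu,\qquad\nu=\max(6+5/\alpha,\,2/\gamma_1).
$$
Note that $\nu$ does not depend on $\eps$. Fix an integer $M$ with $(M-7)\eps\ge\gamma+5$. Place in $\T$, from left to right, as many intervals $I_j$ of length $\ell$ as possible, leaving gaps of length $\ell^{1+1/M}$ between them. There are at most $C/\ell$ of these blocks, and the uncovered set $E_0$ has measure at most $C\ell^{1/M}$.

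\begin{lemma}\label{shift}
On an extension of the probability space there are a $\sigma$-field $\Y$, a continuous $\Y$-measurable process $Y$, and independent standard Gaussian variables $U_j$, independent of $\Y$, such that the following event is likely:
$$
\max_j\sup_{t\in I_j}|X(t)-Y(t)-\eta U_j|\le h^{\gamma+5}.
$$
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$.

\emph{Step 1. Plateau functions.} Let $\chi_j$ be a smooth function which equals $1$ near $I_j$, vanishes at distance more than $\ell^{1+1/M}/2$ from $I_j$, and satisfies $|\chi_j^{(i)}|\le C_i\ell^{-i(1+1/M)}$. With $t_j\in I_j$ put
$$
\Phi_j(t)=\chi_j(t)(t-t_j)^M/M!,\qquad\phi_j=\Phi_j^{(M)} .
$$
Then $\phi_j=1$ on $I_j$, $\phi_j=0$ on the other blocks, and $|\phi_j^{(i)}|\le C_i\ell^{-1-2i}$. Integration by parts shows that the integral of $\phi_j$ against a function with bounded $M$th derivative is $O(\ell^M)$.

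\emph{Step 2. Spectral representation.} Let $\mathfrak a(t,\xi)=\chi_0(\xi)|\xi|^{-H(t)}$, where $\chi_0$ is smooth and even, vanishes on $[-1,1]$, and equals $1$ for $|\xi|\ge2$. For $|\xi|\ge2$,
$$
|\xi|^{-1}\le\mathfrak a\le1,\qquad|\partial_\xi^i\partial_t^l\mathfrak a|\le C_{i,l}\,\mathfrak a\,|\xi|^{-i+l/2}.
$$
Under these conditions the parametrix theorem for hypoelliptic symbols \cite[Theorem 5.1]{Shubin} gives a properly supported pseudodifferential operator $\mathcal P$, of order $1$ and type $(1,1/2)$, such that $\mathcal R=\mathfrak a(t,D)\mathcal P-\mathrm{Id}$ has a smooth kernel. (For constant $H$ this amounts to dividing by $|\xi|^{-H}$.) For an integer $s\ge0$, the norm of $u_j=\mathcal P\phi_j$ in the Sobolev space $W^{s,2}$ is at most $C_s\ell^{-3-2s}$. With $\hat u_j(\xi)=\int e^{-it\xi}u_j(t)dt$,
$$
\frac1{2\pi}\int(e^{it\xi}-1)\mathfrak a(t,\xi)\hat u_j(\xi)\,d\xi=\phi_j(t)+\mathcal R\phi_j(t)-(\mathfrak a_t(D)\mathcal P\phi_j)(0),
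$$
where $\mathfrak a_t(D)$ is the Fourier multiplier obtained by freezing $t$. The kernels of $\mathfrak a_t(D)\mathcal P$ are smooth off the diagonal, uniformly in $t\in\T$, and $\phi_j$ is supported in $[T_0/2,2T]$. By Step 1, the last two terms are $O(\ell^M)$ on $\T$.

The Cauchy--Schwarz inequality gives $\int|\hat u_j|\le C\ell^{-5}$ and $\int_{|\xi|>\ell^{-3}}|\hat u_j|\le C_s\ell^{s-6}$. Take $s=M+6$, pass to real parts, and reflect the negative frequencies. We obtain functions $\zeta_j$, supported in $[1,\ell^{-3}]$, such that
$$
\int|\zeta_j|\le C\ell^{-5},\qquad\re\int\zeta_j(\xi)f_t(\xi)\,d\xi=\phi_j(t)+O(\ell^M),\quad t\in\T .
$$

\emph{Step 3. Passage to the Poisson frequencies.} Cover $[1,\ell^{-3}]$ by consecutive cells of length $\ell$. Divide each cell into $2M$ equal parts and keep every second part. The number of points with $\xi_k$ in a given part and $b_k\ge\ell^{5/\alpha}$ is Poisson with mean at least $c/\ell$. So it is likely that every kept part contains such a point. On this event choose one point in each kept part, as a function of $(b,\xi)$.

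In each cell, interpolate $\xi\mapsto f_t(\xi)$ at the $M$ chosen frequencies. They are $\ell/(2M)$-separated, so the Lagrange basis polynomials are bounded on the cell. The derivatives of $f_t$ are bounded on $[1,\infty)$, so the error is $O(\ell^M)$. Let $z_{jk}$ be $b_k^{-1}$ times the integral of $\zeta_j$ against the basis polynomial of $\xi_k$ over its cell. Set $z_{jk}=0$ for points that were not chosen. Then
\begin{equation}\label{atoms}
\begin{gathered}
\sum_kb_k\re\big(z_{jk}f_t(\xi_k)\big)=\phi_j(t)+O(\ell^{M-5}),\quad t\in\T,\\
\sum_k|z_{jk}|\le C\ell^{-5-5/\alpha}.
\end{gathered}
\end{equation}
Off the likely event set all $z_{jk}=0$.

\emph{Step 4. Splitting the Gaussian marks.} Regard $z_j=(z_{jk})_k$ as a real vector. By the choice of $\nu$, we have $\eta^2\sum_j|z_j|^2\le1$. Hence $\mathrm{Id}-\eta^2\sum_jz_j\otimes z_j$ is non-negative definite. Given $(b,\xi)$, let $\tilde g$ be centered Gaussian with this covariance, and take the $U_j$ independent of $(b,\xi,\tilde g)$. Then $g=\tilde g+\eta\sum_jU_jz_j$ has the required law. Put $\Y=\sigma(b,\xi,\tilde g)$ and $Y(t)=\sum_kb_k\re(\tilde g_kf_t(\xi_k))$. It is likely that $\max|U_j|\le\ell^{-1/2}$. In that case \eqref{atoms} bounds the error in the statement by $\ell^{M-7}\le h^{\gamma+5}$.
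\end{proof}

\subsection{Ray's theorem for rhmsp}

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$, let the Hurst function be of class $C^\infty$, and let $p,q$ be integers with $0\le p<\gamma<p+q$. Let $L$ be the local time of $X$ on $\T$, and define $\sigma_h$ by \eqref{defv}. Then almost surely
$$
\lim_{h\to0+}\frac{h^p\sup_x|\Delta_h^qL^{(p)}(x)|}{\sqrt{2\log(1/h)}\;\sup_x\sigma_h(x)}=1 .
$$
In particular the numerator is $h^{\gamma+o(1)}$. Thus $L$ belongs to $C^{\gamma'}(\R)$ for every $\gamma'<\gamma$ and for no $\gamma'>\gamma$.
\end{theorem}

\begin{proof}
Fix a small $\eps$, such that in particular $(\nu+1)\eps\le(c_0\wedge1)/4$. In this proof $c$ may depend on $\eps$.

\emph{Step 1. Reduction to independent summands.} Apply Lemma~\ref{band} on each dyadic band, and use $p<\gamma<p+q$ to sum the estimates. We get $\sup_x|\tilde D(\T,x)|\prec h^\gamma$ and
\begin{equation}\label{red}
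\begin{gathered}
\sup_x|D_h(x)-\tilde D(\T,x)|+\sup_x|\tilde D(E_0,x)|\prec h^{\gamma+c},\\
\max_j\sup_x|\tilde D(I_j,x)|\prec h^\gamma\ell^\beta .
\end{gathered}
\end{equation}
The maximum over $j$ is harmless because all moments are available. Define the $\Y$-measurable functions
$$
\hat d_j(\la)=\psi(\la)\int_{I_j}e^{i\la Y(t)}dt,\qquad d_j(y)=\frac1{2\pi}\int e^{-i\la y}\hat d_j(\la)\,d\la .
$$
By Lemma~\ref{shift} it is likely that, for all $j$, $\la$ and $y$,
\begin{equation}\label{dD}
\begin{gathered}
|\hat d_j(\la)-e^{-i\la\eta U_j}\psi(\la)\hat\mu_{I_j}(\la)|\le h^{\gamma+3}|\psi(\la)|,\\
|d_j(y)-\tilde D(I_j,y+\eta U_j)|\le h^{\gamma+1}.
\end{gathered}
\end{equation}
The conditional mean of $d_j(x-\eta U_j)$ given $\Y$ is bounded by $\int|\psi|e^{-\eta^2\la^2/2}d\la$, which is smaller than any power of $h$. Let $Z(x)$ be $\sum_jd_j(x-\eta U_j)$ minus its conditional mean. Given $\Y$, it is a sum of independent centered terms, and
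\begin{equation}\label{DZ}
\sup_x|D_h(x)-Z(x)|\prec h^{\gamma+c}.
\end{equation}

\emph{Step 2. The conditional covariance.} Let $w$ be the density of $\eta U_j$, and let $\Gamma(x,x')$ be the conditional covariance of $Z$. Up to a uniform error smaller than any power of $h$, it equals
$$
\Gamma_0(x,x')=\sum_j\int d_j(x-y)d_j(x'-y)w(y)\,dy .
$$
Put $s(x)^2=\Gamma(x,x)$. We claim that
\begin{equation}\label{var}
\sup_x|s(x)^2-\sigma_h(x)^2|\prec h^{2\gamma+c}.
\end{equation}

Let $\Theta_j(y)=\int_{I_j}\tilde v(H(t))L(dt,y)$. Its Fourier transform is the second integral in Proposition~\ref{qv}. Write $w$ as a Fourier integral. The range $|\omega|>h^{-c_0}$ is exponentially small, so
$$
\E\sup_x\Big|\int\big(\tilde D(I_j,y)^2-\Theta_j(y)\big)w(y-x)\,dy\Big|\le C\eta^{-1}h^{2\gamma+c_0}.
$$
Sum over $j$ and use \eqref{red} and \eqref{dD}. This gives
$$
\sup_x\Big|s(x)^2-\sum_j\int\Theta_j(y)w(y-x-\eta U_j)\,dy\Big|\prec h^{2\gamma+c}.
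$$
The first bound in \eqref{vbound} holds for $\tilde v$ as well. Integration by parts in $t$ and Proposition~\ref{exist} then show that the $\gamma_1$-H\"older constants of $\sigma_h^2$ and of the $\Theta_j$ are $\prec h^{2\gamma}$, uniformly in $j$. Since $\max|U_j|\prec1$, we may replace the last sum by $\sum_j\Theta_j(x)$, with an error $\prec h^{2\gamma}\ell^{-1}\eta^{\gamma_1}\le h^{2\gamma}\ell$. Finally,
$$
0\le\sigma_h(x)^2-\sum_j\Theta_j(x)\le L(x)\sup_H(v_h-\tilde v)+L(E_0,x)\sup_Hv_h .
$$
By Lemma~\ref{path} and Proposition~\ref{exist}, the supremum of the right side is $\prec h^{2\gamma+c}$. This proves \eqref{var}.

Next, $\Gamma_0(x,\cdot)$ is the sum of the convolutions of $d_j$ with $d_j(x-\cdot)w$. Plancherel's identity and the inequalities of H\"older and Young give
\begin{equation}\label{cov}
\sup_x\norm{\Gamma_0(x,\cdot)}_{L^2(\R)}\le C\eta^{-1}\sum_j\|\hat d_j\|_{L^4(\R)}^2\prec h^{2\gamma+1/2-C\eps}.
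\end{equation}
Here we used \eqref{dD} and the bound $\E\int|\psi\hat\mu_{I_j}|^4d\la\le h^{4\gamma+1-C\eps}$, which follows from Lemma~\ref{band}.

Choose $c_1\in(0,\eps)$ sufficiently small. By \eqref{red}, \eqref{dD}, \eqref{var}, \eqref{cov} and the H\"older bound for $\sigma_h^2$, the following properties are likely. All three are $\Y$-measurable.
\begin{enumerate}
\item[(a)] $\max_j\sup|d_j|\le h^{\gamma+3c_1}$.
\item[(b)] $|s(x)^2-s(x')^2|\le h^{2\gamma+3c_1}$ whenever $|x-x'|\le\ell$.
\item[(c)] For every $x$, the set of $x'$ with $|\Gamma(x,x')|>h^{2\gamma+3c_1}$ has measure at most $h^{1-C\eps}$.
\end{enumerate}
Put $s^*=\sup_xs(x)$. By \eqref{var}, it is also likely that $|s^*-\sigma_h^*|\le h^{\gamma+c_1}$.

\emph{Step 3. Upper bound.} Take a grid of mesh $h^{1+2\eps}$ in $[-h^{-\eps},h^{-\eps}]$. It has at most $3h^{-1-3\eps}$ points. Condition on $\Y$ and assume (a). By Bernstein's inequality for independent bounded variables, with conditional probability $1-O(h^c)$,
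$$
|Z(x)|\le(s^*\vee h^{\gamma+c_1})\sqrt{2(1+4\eps)\log(1/h)}
$$
at all points of the grid. The function $\tilde D(\T,\cdot)$ has spectrum in $\Lambda$, so its derivative is $\prec h^{\gamma-1-\eps}$ uniformly. By \eqref{red}, the largest oscillation of $D_h$ over one step of the grid is $\prec h^{\gamma+c}$. It is likely that $D_h$ vanishes outside $[-h^{-\eps},h^{-\eps}]$, because $\sup|X|\prec1$. In view of \eqref{DZ}, it is therefore likely that the displayed bound holds for $\sup_x|D_h(x)|$, up to an additional term $h^{\gamma+c_1}$.

\emph{Step 4. Lower bound.} Condition on $\Y$, and assume (a)--(c) and $s^*\ge h^{\gamma+c_1}$. By (b), we have $s\ge(1-\eps)s^*$ on some interval of length $\ell$. By (c), we can choose in this interval, one after another, $N=\lfloor h^{-1+C\eps}\rfloor$ points $x_i$ such that $|\Gamma(x_i,x_{i'})|\le h^{2\gamma+3c_1}$ for $i\ne i'$. The summands of the variables $Z(x_i)/s(x_i)$, and their correlations, are $O(h^{c_1})$. By Lemma~\ref{max}, with conditional probability $1-O(h^c)$,
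$$
\max_iZ(x_i)\ge(1-C\eps)s^*\sqrt{2\log(1/h)} .
$$

\emph{Step 5. Conclusion.} Steps 3 and 4 and \eqref{DZ} show that the event
\begin{equation}\label{final}
\Big|\frac{\sup_x|D_h(x)|}{\sqrt{2\log(1/h)}}-\sigma_h^*\Big|\le C\eps\,\sigma_h^*+Ch^{\gamma+c_1}
\end{equation}
is likely. When $s^*<h^{\gamma+c_1}$, no lower bound is needed for this. The event \eqref{final} does not involve the extension of the probability space. By the Borel--Cantelli lemma, it holds almost surely for all but finitely many terms of the sequence $h_i=i^{-r}$, provided that $r$ is large.

For $h_{i+1}\le h\le h_i$ we have $1-h/h_i\le Ch^{1/r}$. By \eqref{Dcont} and \eqref{vbound}, passing from $h_i$ to $h$ changes $\sup|D_h|$ and $\sigma_h^*$ by $O(h^{\gamma+c})$, almost surely. By Lemma~\ref{lower}, all terms of this order are $o(\sigma_h^*)$. So the upper and lower limits of the ratio in the theorem are within $C\eps$ of $1$. Let $\eps\to0$ along a sequence. The remaining assertions follow from Lemma~\ref{lower} and Proposition~\ref{exist}.
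\end{proof}

\subsection{Constant Hurst parameter}

\begin{theorem}\label{const}
Let $X$ be the real harmonizable fractional stable motion with $\alpha\in(0,2)$ and $H\in(0,1)$. Let $L$ be its local time on $[T_0,T]$, where $0\le T_0<T$, and let $L^*=\sup_xL(x)$. Put $\gamma=(1-H)/(2H)$, and let $p,q$ be integers with $0\le p<\gamma<p+q$. With $V$ defined by \eqref{defV}, almost surely
$$
\sup_x|\Delta_h^qL^{(p)}(x)|\sim h^{\gamma-p}\sqrt{2L^*V(h)\log(1/h)},\qquad h\to0+ .
$$
Moreover, there is a constant $c_{\alpha,H,p,q}\in(0,\infty)$ such that almost surely
$$
\limsup_{h\to0+}\frac{\sup_{0<h'\le h}\sup_x|\Delta_{h'}^qL^{(p)}(x)|}
{h^{\gamma-p}\,(\log\frac1h)^{1/2}\,(\log\log\frac1h)^{\frac{2-\alpha}{4\alpha H}}}=c_{\alpha,H,p,q}\sqrt{L^*}.
$$
\end{theorem}

\begin{proof}
Passing from $X$ to $X(\cdot+1)-X(1)$ replaces $\theta_k$ by $\theta_k+\xi_k$, which preserves the joint law of $X$ and $V$. The assertions are unaffected by a translation of $x$. So we may assume that $T_0>0$.

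We have $\sigma_h(x)^2=v_h(H)L(x)$. By \eqref{vV} and Lemma~\ref{lower}, $v_h(H)\sim h^{2\gamma}V(h)$. The first assertion now follows from Theorem~\ref{main}. Proposition~\ref{lil} gives the second, with the constant $\sqrt{2c_*}$. The supremum over $h'\le h$ does not change the upper limit, because the denominator increases near zero.
\end{proof}

The same decomposition gives the fluctuations at a fixed level.

\begin{proposition}
Let $H$ be constant and $T_0>0$. If $\Pb(L(x)>0)>0$, then, conditionally on $L(x)>0$, the variable
$D_h(x)/\big(h^\gamma\sqrt{V(h)L(x)}\big)$
converges in law to a standard Gaussian variable as $h\to0+$.
\end{proposition}

\begin{proof}
We use the notation of the proof of Theorem~\ref{main}. By \eqref{var} and Lemma~\ref{lower}, the event $\{L(x)>0\}$ differs from the $\Y$-measurable event $\{s(x)\ge h^{\gamma+c_1}\}$ by a set whose probability tends to zero. On $\{L(x)>0\}$ we also have $s(x)^2/(h^{2\gamma}V(h)L(x))\to1$ in probability. By (a), the Berry--Esseen theorem applies to $Z(x)/s(x)$ given $\Y$, with an error $O(h^{2c_1})$. It remains to use \eqref{DZ}.
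\end{proof}

\begin{remark}
For standard Brownian motion the analogue of $\Pi_H(\la,u)$ is $e^{-\la^2|u|/2}$. With $p=0$ and $q=1$, formula \eqref{defV} then gives $V\equiv4$, and the first formula of Theorem~\ref{const} has the constant of McKean and Ray. For $\alpha<2$ the process $V$ is stationary and unbounded, which accounts for the iterated logarithm.
\end{remark}

\begin{remark}
We have not computed the constant $c_*$. Our assumption on the Hurst function is stronger than the H\"older condition of \cite{DS}. Regularity beyond the Lipschitz condition is used only in Step 2 of Lemma~\ref{shift}, and we do not know whether Theorem~\ref{main} holds without it.
\end{remark}

\appendix
\section{Maxima of weakly correlated sums}\renewcommand{\thesection}{A}

The proof below is the usual truncated second moment argument.

\begin{lemma}\label{max}
Let $c>0$ and $0<\eps<1/2$. Let $(Z_1,\dots,Z_N)$ be a finite sum of independent centered random vectors whose coordinates are bounded by $N^{-c}$. Suppose that $\E Z_i^2=1$, and that $|\E Z_iZ_{i'}|\le N^{-c}$ for $i\ne i'$. Then
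$$
\Pb\Big(\max_iZ_i<(1-2\eps)\sqrt{2\log N}\Big)\le CN^{-c'},
$$
where $C$ and $c'>0$ depend only on $c$ and $\eps$.
\end{lemma}

\begin{proof}
Apply Taylor's formula to each summand. For $i\ne i'$ and $|t|,|t'|\le\sqrt{2\log N}$ we obtain
$$
\log\E e^{tZ_i+t'Z_{i'}}=\frac{t^2+t'^2}2+O(N^{-c/2}).
$$
Take $t=(1-\eps)\sqrt{2\log N}$ and $\delta=\eps\sqrt{2\log N}$, and put $W_i=e^{tZ_i-t^2/2}\ind_{|Z_i-t|\le\delta}$. Each of the two discarded tails has expectation at most
$$
\E e^{tZ_i-t^2/2\pm\delta(Z_i-t)-\delta^2}\le Ce^{-\delta^2/2}=CN^{-\eps^2}.
$$
Hence $\E W_i=1+O(N^{-c'})$. For $i\ne i'$ we have $\E W_iW_{i'}\le1+O(N^{-c/2})$, while $\E W_i^2\le Ce^{t^2/2+t\delta}=CN^{1-\eps^2}$. By Chebyshev's inequality, $\sum W_i>0$ with probability $1-O(N^{-c'})$. On this event some $Z_i$ is at least $t-\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASX} A. Ayache, N.-R. Shieh, Y. Xiao, Wavelet series representation and geometric properties of harmonizable fractional stable sheets, arXiv:1903.04397.

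\bibitem{AX} A. Ayache, Y. Xiao, Harmonizable fractional stable fields: local nondeterminism and joint continuity of the local times, Stochastic Process. Appl. 126 (2016) 171--185.

\bibitem{AX2} A. Ayache, Y. Xiao, An optimal uniform modulus of continuity for harmonizable fractional stable motion, arXiv:2310.04518.

\bibitem{Barlow} M.T. Barlow, Necessary and sufficient conditions for the continuity of local time of L\'evy processes, Ann. Probab. 16 (1988) 1389--1427.

\bibitem{BP} A. Basse-O'Connor, M. Podolskij, Asymptotic theory for quadratic variation of harmonizable fractional stable processes, arXiv:2302.14034.

\bibitem{Berman} S.M. Berman, Local nondeterminism and local times of Gaussian processes, Indiana Univ. Math. J. 23 (1973) 69--94.

\bibitem{CHW} S. Cambanis, C.D. Hardin, A. Weron, Ergodic properties of stationary stable processes, Stochastic Process. Appl. 24 (1987) 1--18.

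\bibitem{DS} M. Dozzi, G. Shevchenko, Real harmonizable multifractional stable process and its local properties, Stochastic Process. Appl. 121 (2011) 1509--1523; arXiv:1012.0503.

\bibitem{FR} P.J. Fitzsimmons, J. Rosen, Exact moduli of continuity for the local times of Feller Brownian motions, arXiv:2608.14218.

\bibitem{GH} D. Geman, J. Horowitz, Occupation densities, Ann. Probab. 8 (1980) 1--67.

\bibitem{HS} L.V. Hoang, E. Spodarev, Non-ergodic statistics and spectral density estimation for stationary real harmonizable symmetric $\alpha$-stable processes, arXiv:2209.04315.

\bibitem{HNX} Y. Hu, D. Nualart, F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion, Ann. Probab. 42 (2014) 168--203.

\bibitem{JNNP} A. Jaramillo, I. Nourdin, D. Nualart, G. Peccati, Limit theorems for additive functionals of the fractional Brownian motion, arXiv:2107.14294.

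\bibitem{KM} N. K\^ono, M. Maejima, H\"older continuity of sample paths of some self-similar stable processes, Tokyo J. Math. 14 (1991) 93--100.

\bibitem{MR} M.B. Marcus, J. Rosen, Moduli of continuity of local times of strongly symmetric Markov processes via Gaussian processes, J. Theoret. Probab. 5 (1992) 791--825.

\bibitem{McKean} H.P. McKean, A H\"older condition for Brownian local time, J. Math. Kyoto Univ. 1 (1962) 195--201.

\bibitem{Nazarov} F.L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, St. Petersburg Math. J. 5 (1994) 663--717.

\bibitem{Nolan} J.P. Nolan, Local nondeterminism and local times for stable processes, Probab. Theory Related Fields 82 (1989) 387--410.

\bibitem{Ray} D. Ray, Sojourn times of diffusion processes, Illinois J. Math. 7 (1963) 615--630.

\bibitem{ST} G. Samorodnitsky, M.S. Taqqu, Stable Non-Gaussian Random Processes, Chapman \& Hall, 1994.

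\bibitem{Shubin} M.A. Shubin, Pseudodifferential Operators and Spectral Theory, 2nd ed., Springer, 2001.

\bibitem{Xiao} Y. Xiao, Properties of strong local nondeterminism and local times of stable random fields, in: Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011.

\end{thebibliography}
\end{document}
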